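\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=0.9in]{geometry}
\usepackage{parskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\m}{\mathfrak m}
\newcommand{\CP}{\mathcal P}

\begin{document}

\title{Good Koszul Algebras and the Backelin--Roos Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

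\begin{abstract}
Let $R$ be a commutative Koszul algebra over a field. In positive characteristic, we prove a splitting theorem on the Koszul dual side of $R$, resembling the splitting of syzygies over fibre products. We deduce that the Poincar\'e series of the $R$-modules are rational with a common denominator if and only if $R$ is absolutely Koszul, if and only if $R$ is generalized Golod. Over every field, we also construct absolutely Koszul algebras which do not have the Backelin--Roos property.
\end{abstract}
\maketitle

\section{Introduction}

Let $R$ be a commutative standard graded algebra over a field $\sk$. Following Roos \cite{Ro05}, we call $R$ \emph{good} if the Poincar\'e series of its finitely generated graded modules are rational and share a denominator. In \cite{Av94}, Avramov proved that $R$ is good whenever it is \emph{generalized Golod}, i.e., whenever some truncation $\pi^{>n}(R)$ of its homotopy Lie algebra is free. The residue field of a Koszul algebra always has a rational Poincar\'e series, but Roos showed that a Koszul algebra need not be good. This raises the problem of describing the good ones.

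Herzog and Iyengar \cite{HI05} approached this problem through the linearity defect. An algebra is \emph{absolutely Koszul} \cite{IR09} if all its modules have finite linearity defect, and it has the \emph{Backelin--Roos property} if it is the image of a complete intersection under a Golod homomorphism. For a Koszul algebra, the results and methods of \cite{Av94,BR86,HI05} give
\[
\text{Backelin--Roos}\ \Longrightarrow\ \text{generalized Golod}\ \Longrightarrow\ \text{absolutely Koszul}\ \Longrightarrow\ \text{good}.
\]
Conca, Iyengar, Nguyen and R\"omer \cite{CINR15} studied the first and the third property systematically, and left open whether they are equivalent. Ahangari Maleki and \c{S}ega \cite{AS20} obtained positive results when $\dim_{\sk}R_2\leq 3$.

In Theorem \ref{thm:main}, we prove that the last two implications can be reversed for every Koszul algebra of positive characteristic. This describes the good Koszul algebras in that setting, and gives a converse to Avramov's theorem. We do not prove this converse in characteristic zero. In Theorem \ref{thm:BR}, we show over every field that the first implication cannot be reversed, and that the integer $n$ above can be forced to be arbitrarily large, even if $R_3=0$. Thus an absolutely Koszul algebra need not have the Backelin--Roos property.

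Part of our argument resembles an idea of Ananthnarayan, Javadekar and Kumar \cite{AJK24}. Refining work of Dress and Kr\"amer \cite{DS75}, they split the syzygies over a fibre product $R_1\times_{\sk}R_2$ into syzygies over the factors and copies of the two maximal ideals. By iterating the splitting, they turn a finiteness condition on modules into a structural property of the ring. When the maximal ideal of $R_2$ has square zero, the functor $\Ext_R(-,\sk)$ takes its copies to a free summand. Theorem \ref{thm:splitting} gives a splitting of this shape without any fibre product hypothesis: after a twist by a suitable periodic module, a finitely generated module over the enveloping algebra of $\pi^{\geq2}(R)$ is the direct sum of a finitely generated module and a free module. Iterating this splitting either lowers projective dimension or creates poles of ever higher order in Hilbert series. No theorem of \cite{AJK24} is needed in the proofs.

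We borrow several ideas. Passing to a quotient in which ranks have stabilized, and then to a Novikov completion, is modelled on the work of Kielak \cite{Ki20} and Kielak--Linton \cite{KL24} on groups. We were also guided by the theorem of Fisher, Linton and S\'anchez-Peralta \cite{FLS26} that finitely generated coherent RFRS groups of cohomological dimension two are virtually free-by-cyclic. Proposition \ref{prop:rank} adapts the filtration method of Cohn \cite{Co61}, and the construction in Section 5 uses Higman's linearization trick \cite{Hi40}.

The article is arranged in the following way. Section 2 recalls definitions and standard facts. In Section 3, we attach an integer rank to modules over enveloping algebras (Proposition \ref{prop:rank}) and prove the splitting theorem. Section 4 applies it, first to graded Lie algebras (Proposition \ref{prop:Lie}), and then to Koszul algebras. Section 5, which does not depend on Section 3, contains the algebras without the Backelin--Roos property.

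\section{Preliminaries}

This section fixes terminology and lists the known results on which the proofs rely.

\subsection*{Notation:} The letter $R$ denotes a commutative standard graded algebra over a field $\sk$, with homogeneous maximal ideal $\m$. All $R$-modules are finitely generated and graded. An unadorned $\otimes$ is taken over $\sk$, and $(-)^*$ is the graded $\sk$-dual.

\subsection{Connected Algebras}
Let $A$ be a connected graded associative $\sk$-algebra with finite dimensional components. Its modules are graded, bounded below, and finite dimensional in each degree. They are left modules unless we say otherwise.
\begin{enumerate}[{\rm a)}]
\item The Hilbert series of a module $V$ is $H_V(z)=\sum_i\dim_{\sk}(V^i)z^i$.
\item The ranks in a minimal free resolution of $V$ are the dimensions of the spaces $\Tor_i^A(\sk,V)$. In particular, projective modules are free, and the global dimension of $A$ is the projective dimension of $\sk$.
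\item The algebra $A$ is \emph{coherent} if every finitely presented module has a resolution by finitely generated free modules. In this case, finitely presented modules are closed under kernels, cokernels and extensions.
\end{enumerate}

\subsection{Graded Lie Algebras}\label{sub:Lie}
A \emph{graded Lie algebra} $L=\bigoplus_{i\geq1}L^i$ is understood as in \cite[Section 10.1]{Av98}, so it comes with a squaring operation on odd elements. We assume that each $L^i$ is finite dimensional, and write $U=U(L)$ for the enveloping algebra.
\begin{enumerate}[{\rm a)}]
\item By the Poincar\'e--Birkhoff--Witt (PBW) theorem, the ordered monomials in a homogeneous basis of $L$, with no odd element repeated, form a basis of $U$. Hence $U$ is free, on either side, over the enveloping algebra of any graded Lie subalgebra. In particular, a nonzero even element of $L$ is not a zerodivisor in $U$.

\item If $J$ is an ideal of $L$, then $\Tor_i^{U}(U(L/J),V)\simeq\Tor_i^{U(J)}(\sk,V)$ for every $U$-module $V$. The Lie algebra $J$ is free if and only if $\Tor_2^{U(J)}(\sk,\sk)=0$.

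\item Give odd elements of $L$ weight $1$ and even elements weight $2$, and filter $U$ by total weight. By the PBW theorem, $\gr U$ is the Clifford algebra, over the central polynomial ring $\Sym(L^{\rm even})$, of the quadratic map $v\mapsto v^2$ on $L^{\rm odd}$. In particular, $U$ is Noetherian if $\dim_{\sk}L<\infty$.

For $0\neq u\in U$, let $\wt(u)$ be its weight and $\sigma(u)\in\gr U$ its symbol. The weight of a row vector is the largest weight of an entry, and its symbol is its part of that weight.

\item The algebra $U$ is a cocommutative Hopf algebra in which $L$ is primitive. So if $V$ and $Y$ are right modules and $M$ is a left module, then $V\otimes Y$ is a right module and, through the antipode, $Y\otimes M$ is a left module. Either product is free if its second factor is free, on the products of basis elements. There are natural isomorphisms
\[
V\otimes_U(Y\otimes M)\simeq (V\otimes Y)\otimes_UM\qquad\text{and}\qquad \Tor_i^U(\sk,Y\otimes M)\simeq\Tor_i^U(Y,M).
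\]
\end{enumerate}

\subsection{Koszul Algebras}\label{sub:Koszul}
Let $R$ be Koszul, and set $A=\Ext_R(\sk,\sk)$. We refer to \cite[Chapter 2]{PP05} and \cite[Chapter 10]{Av98} for background.
\begin{enumerate}[{\rm a)}]
\item The Poincar\'e series of an $R$-module $N$ is $\CP_N(z)=\sum_i\dim_{\sk}\Ext_R^i(N,\sk)z^i$. The algebra $A$ is the quadratic dual of $R$, and $H_A(z)=\CP_{\sk}(z)=1/H_R(-z)$. The minimal free resolution of $\sk$ over $A$ is $A\otimes R^*$, or $R^*\otimes A$ for right modules.

\item We have $A=U(\pi(R))$, where the \emph{homotopy Lie algebra} $\pi(R)$ is the Lie subalgebra of $A$ generated by $A^1$. If $R$ is generalized Golod, its \emph{level} is the least $n$ such that $\pi^{>n}(R)$ is free.

\item Put $U=U(\pi^{\geq2}(R))$, and let $\Lambda=U(\pi(R)/\pi^{\geq2}(R))$ be the exterior algebra on $R_1^*$. Then $A$ is free of finite rank over $U$. Moreover, $\Tor^U(\sk,\sk)\simeq\Tor^A(\Lambda,\sk)$ is the homology of $\Lambda\otimes R^*$, which is the dual of the Koszul complex of $R$. This homology is finite dimensional, so $\sk$ has a finite resolution by finitely generated free $U$-modules.

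\item Let $F$ be the minimal free resolution of an $R$-module $N$, and let $\lin F$ be obtained by deleting the entries of degree at least two from its differentials. The \emph{linearity defect} of $N$ is $\sup\{i\mid H_i(\lin F)\neq0\}$. The linear entries describe the action of $A^1$ on $V=\Ext_R(N,\sk)$, so $(\lin F)^*\simeq (R^*\otimes A)\otimes_AV$. Hence $H_i(\lin F)\neq0$ if and only if $\Tor_j^A(\sk,V)$ is nonzero in degree $i+j$ for some $j$.
\end{enumerate}

\begin{rmk}\label{rmk:known}
We use the following results for a Koszul algebra $R$ and an $R$-module $N$.
\begin{enumerate}[{\rm a)}]
\item \cite{AE92} The regularity of $N$ over $R$ is finite. Hence $N_{\geq j}$ has a linear resolution for $j\gg0$.
\item \cite{HI05} If $N$ has finite linearity defect, then $(1+z)^{\dim R}H_R(-z)\CP_N(z)$ is a polynomial.
\item \cite{Av86,Av94} If $Q\to R$ is a Golod homomorphism, then the kernel of $\pi(R)\to\pi(Q)$ is a free Lie algebra. If $Q$ is a complete intersection, then $\pi^{>2}(Q)=0$. Thus the Backelin--Roos property forces $R$ to be generalized Golod of level at most $2$.
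\end{enumerate}
\end{rmk}

\section{A Splitting Theorem}

In this section, $L$ is a nonzero graded Lie algebra such that $U=U(L)$ has finite global dimension. We set $C=\gr U$ and $S=\Sym(L^{\rm even})$. We first define the rank of a finitely generated $U$-module, then find a periodic module which computes this rank, and use it to split off a free summand.

The first lemma is close to a result of Aubry and Lemaire \cite{AL85}. We give a proof which covers every characteristic.

\begin{lemma}\label{lemma:domain}
We have $L^{\rm even}\neq0$, and $\mathbb D=C\otimes_S\Frac(S)$ is a division ring containing $C$.
\end{lemma}
\begin{proof}
The algebra $C$ is the union of the subalgebras $C_n$ generated by the odd part $O$ of $L^{\leq n}$ and the even part $E$ of $L^{\leq2n}$. With $e=\dim_{\sk}O$, the algebra $C_n$ is free of rank $2^e$ over $\Sym(E)$. A domain of finite dimension over a field is a division ring. So it suffices to show that $L^{\rm even}\neq0$ and that each $C_n$ is a domain. For this, we may assume that $\sk$ is algebraically closed.

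If a nonzero homogeneous odd element $v\in L$ had $v^2=0$, then $U$ would be free over $\sk[v]/\langle v^2\rangle$, and $\sk$ would have infinite projective dimension over $U$. Hence $v^2\neq0$, and so $L^{\rm even}\neq0$. Looking at components of lowest degree, we see that the quadratic map $O\to E$ vanishes only at the origin.

Therefore, composing this map with a general surjection $E\to\sk^e$ gives a regular sequence of quadrics $f_1,\ldots,f_e$ on $O$. A basis of the kernel of this surjection is a central regular sequence in $C_n$. By \cite{Sj76}, the quotient of $C_n$ by this sequence is $\Ext_T(\sk,\sk)$, where $T=\Sym(O^*)/\langle f_1,\ldots,f_e\rangle$. Since $T$ is Koszul and Artinian, this quotient has finite global dimension by \ref{sub:Koszul}(a). Hence so does $C_n$, graded by weight.

It follows that every finitely generated graded $C_n$-module has a finite resolution by finitely generated free modules. Its rank over $\Sym(E)$ is thus divisible by $2^e$. If $0\neq c\in C_n$ is homogeneous, then $C_nc$ has positive rank, and hence rank $2^e$. The left annihilator of $c$ is then torsion-free of rank zero, so it vanishes. Thus $C_n$ is a domain.
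\end{proof}

For the rest of the section, $\sk$ has characteristic $p>0$.

\begin{rmk}\label{rmk:centre}
For $m\geq1$, put $U_m=U(L/L^{>m})$. Let $x_1,\ldots,x_l$ be a homogeneous basis of the even part of $L/L^{>m}$, and let $q\geq m$ be a power of $p$.
\begin{enumerate}[{\rm a)}]
\item The elements $x_i^q$ are primitive. They are central, because $\ad(x_i^q)=\ad(x_i)^q$ vanishes on $L/L^{>m}$ for degree reasons.
\item By the PBW theorem, $Z=\sk[x_1^q,\ldots,x_l^q]$ is a polynomial ring over which $U_m$ is free of finite rank. The ring $Q_m=U_m\otimes_Z\Frac(Z)$ does not depend on $q$.
\end{enumerate}
\end{rmk}

\begin{prop}\label{prop:rank}
For every finitely generated $U$-module $M$, there is an integer $\rho(M)\geq0$ such that $Q_m\otimes_UM$ is a free $Q_m$-module of rank $\rho(M)$ for all $m\gg0$.
\end{prop}
\begin{proof}
Write $M=U^s/W$, where we may assume $W\neq0$. Choose $w_1,\ldots,w_r\in W$ whose symbols form a basis of the left $\mathbb D$-space spanned by the symbols of all nonzero elements of $W$. We show that $\rho(M)=s-r$ works.

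After permuting coordinates, the first $r$ columns of the matrix with rows $\sigma(w_i)$ form a matrix $\alpha$ which is invertible over $\mathbb D$. So there are a matrix $\gamma$ over $C$ and $0\neq\zeta\in S$ with $\alpha\gamma=\gamma\alpha=\zeta I_r$. Let $m$ be so large that $\zeta$ involves only elements of $L^{\leq m}$. Then $\zeta$, and each of its nonzero weight components, is a nonzerodivisor in $\gr U_m$.

Let $(a\mid b)$ be the image over $U_m$ of the matrix with rows $w_i$, where $a$ has size $r\times r$. Given $0\neq v\in U_m^r$, put $d=\max\{\wt(v_i)+\wt(w_i)\mid v_i\neq0\}$, and let $\tilde v_i\in\gr U_m$ be the part of $v_i$ of weight $d-\wt(w_i)$. The part of $va$ of weight $d$ is $\tilde v\alpha$, which is nonzero because $\tilde v\alpha\gamma=\zeta\tilde v$. Hence $v\mapsto va$ is injective. Since $Q_m$ has finite dimension over $\Frac(Z)$, the matrix $a$ is invertible over $Q_m$.

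Choose $0\neq c\in Z$ such that $ca^{-1}b$ has entries in $U_m$, and define a $U$-linear map
\[
\theta:U^r\oplus U^{s-r}\longrightarrow U_m^{s-r},\qquad \theta(v',v'')=c\,(v''-v'a^{-1}b).
\]
It kills each $w_i$, and induces an isomorphism $Q_m^s/\sum_iQ_mw_i\simeq Q_m^{s-r}$. So the proposition follows from the next claim.

{\it Claim:} $\theta(W)=0$.

Suppose not. As $\theta$ is $U$-linear, the integers $\delta(w)=\wt(\theta(w))-\wt(w)$, for $w\in W$ with $\theta(w)\neq0$, are bounded above. Choose $w$ with $\delta(w)$ maximal. The symbol $\sigma(w)$ is a left $\mathbb D$-linear combination of the $\sigma(w_i)$, and the coefficients are found by multiplying its first $r$ coordinates by $\alpha^{-1}$. Hence $\zeta\sigma(w)\in\sum_iC\sigma(w_i)$. Taking a weight component, we get a weight-homogeneous relation
\[
\zeta_0\,\sigma(w)=\sum_i c_i\,\sigma(w_i),
\]
where $\zeta_0$ is a nonzero weight component of $\zeta$ and $c_i\in C$.

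Lift $\zeta_0$ and the $c_i$ to elements $u_0$ and $u_i$ of $U$ of the same weights, and put $w'=u_0w-\sum_iu_iw_i\in W$. Then $\theta(w')=u_0\theta(w)$ is nonzero of weight $\wt(u_0)+\wt(\theta(w))$, since $\zeta_0$ is a nonzerodivisor in $\gr U_m$. On the other hand, $\wt(w')<\wt(u_0)+\wt(w)$. Thus $\delta(w')>\delta(w)$, a contradiction.
\end{proof}

\begin{lemma}\label{lemma:lower}
Let $M$ be a finitely generated $U$-module, and $V$ a finite dimensional right $U$-module. Then $\dim_{\sk}(V\otimes_UM)\geq\rho(M)\dim_{\sk}V$.
\end{lemma}
\begin{proof}
Take $m$ and $q$ so large that Proposition \ref{prop:rank} applies to $M$, and that $L^{>m}$ and the $x_i^q$ annihilate $V$. Let $\kappa$ be the rank of $U_m$ over $Z$. The right $U_m$-module $V\otimes U_m$ is free of rank $\dim_{\sk}V$. Hence the finitely generated $Z$-module $X=(V\otimes U_m)\otimes_UM$ has rank $\kappa\rho(M)\dim_{\sk}V$.

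The $x_i^q$ are primitive and kill $V$, so $Z$ acts on $V\otimes U_m$ through the second factor. Therefore $X/Z_+X\simeq(V\otimes U_m/Z_+U_m)\otimes_UM$. The module $U_m/Z_+U_m$ has a filtration whose $\kappa$ factors are shifts of $\sk$. By right exactness,
\[
\kappa\dim_{\sk}(V\otimes_UM)\geq\dim_{\sk}(X/Z_+X)\geq\kappa\rho(M)\dim_{\sk}V.\qedhere
\]
\end{proof}

We call a nonzero right $U$-module $Y$ \emph{periodic} if it is annihilated by $L^{>m}$ for some $m$, and is equipped with a $U$-linear endomorphism $t$ of positive even degree which makes it a free $\sk[t]$-module of finite rank. We write $\rk$ for rank over $\sk[t]$. Note that $Y\otimes_UM$ is finitely generated over $\sk[t]$ whenever $M$ is finitely generated over $U$.

\begin{thm}\label{thm:splitting}
Given finitely many finitely generated $U$-modules, there is a periodic module $Y$ such that the following hold for each given module $M$.
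\begin{enumerate}[{\rm a)}]
\item $\rk(Y\otimes_UM)=\rho(M)\rk(Y)$.
\item There is an isomorphism of $U$-modules $Y\otimes M\simeq M'\oplus F$, where $M'$ is finitely generated over $U$, and $F$ is a graded free $U[t]$-module of rank $\rho(M)\rk(Y)$.
\end{enumerate}
\end{thm}
\begin{proof}
a) Take $m$ so large that Proposition \ref{prop:rank} applies to all the given modules, and that $Z\neq\sk$. Let $\kappa$ be the rank of $U_m$ over $Z$. There is a nonzero homogeneous $h\in Z$ such that each $(U_m\otimes_UM)[h^{-1}]$ is free of rank $\kappa\rho(M)$ over $Z[h^{-1}]$.

Let $\mathfrak p$ be a closed point of $\operatorname{Proj}(Z)$ with $h\notin\mathfrak p$. Put $Y=U_m/\mathfrak pU_m$, and let $t$ be multiplication by a nonzero homogeneous element of positive degree in $Z/\mathfrak p$. The one-dimensional graded domain $Z/\mathfrak p$ is free of finite rank over $\sk[t]$. Over $Z/\mathfrak p$, the module $Y$ is free of rank $\kappa$, and $Y\otimes_UM$ has rank $\kappa\rho(M)$. So $Y$ is periodic, and (a) holds.

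b) Put $P=Y\otimes M$ and $b=\rho(M)\rk(Y)$. Then $P$ is a $U[t]$-module. By (a), the $\sk[t]$-module $\sk\otimes_UP\simeq Y\otimes_UM$ is the direct sum of a finite dimensional module and a free module of rank $b$. Lifting a homogeneous basis of the latter gives a $U[t]$-linear map $\varphi:F\to P$, with $F$ free of rank $b$. Since $\sk\otimes_U\coker(\varphi)$ is finite dimensional, $\coker(\varphi)$ is finitely generated over $U$. It remains to find a $U$-linear left inverse of $\varphi$.

For $j\geq0$, put $V_j=U/U^{>j}$, and consider
\[
\varphi_j:(V_j\otimes_UF)[t^{-1}]\longrightarrow(V_j\otimes_UP)[t^{-1}].
\]
This map is onto, since $V_j\otimes_U\coker(\varphi)$ is finite dimensional and graded, and hence killed by a power of $t$. Its source is free of rank $b\dim_{\sk}V_j$ over $\sk[t,t^{-1}]$.

Now $V_j\otimes_UP\simeq(V_j\otimes Y)\otimes_UM$ is finitely generated over $\sk[t]$, and its reduction modulo $t^i$ is $(V_j\otimes Y/t^iY)\otimes_UM$. By Lemma \ref{lemma:lower}, this reduction has dimension at least $ib\dim_{\sk}V_j$ for every $i$. Hence $\rk(V_j\otimes_UP)\geq b\dim_{\sk}V_j$, and $\varphi_j$ is an isomorphism.

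Let $\psi_j$ be the composite
\[
P\longrightarrow(V_j\otimes_UP)[t^{-1}]\xrightarrow{\ \varphi_j^{-1}\ }(V_j\otimes_UF)[t^{-1}]\longrightarrow V_j\otimes_UF,
\]
where the last map discards the negative powers of $t$ in the coordinates with respect to the basis of $F$. The maps $\psi_j$ are $U$-linear of degree zero, and are compatible with the projections $V_{j+1}\to V_j$. In each degree, $F\to V_j\otimes_UF$ is bijective for $j\gg0$. So the $\psi_j$ define a $U$-linear map $\psi:P\to F$, and $\psi\varphi$ is the identity by construction.
\end{proof}

\section{Good Koszul Algebras}

In this section, we iterate Theorem \ref{thm:splitting}. Proposition \ref{prop:Lie} shows that a bound on the poles of Hilbert series forces a truncation of the Lie algebra to be free. Lemma \ref{lemma:Poincare} relates these Hilbert series to Poincar\'e series over a Koszul algebra, and Theorem \ref{thm:main} combines the two.

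For a module $V$ over an enveloping algebra $U$, set $\chi_V(z)=H_V(z)/H_U(z)$.

\begin{prop}\label{prop:Lie}
Let $\sk$ have positive characteristic, and let $L$ be a graded Lie algebra such that $\sk$ has a finite resolution by finitely generated free modules over $U=U(L)$. Suppose that there is an integer $\nu$ such that, for every finitely presented $U$-module $V$, the series $\chi_V$ is a rational function with a pole of order at most $\nu$ at $z=1$. Then $L^{>n}$ is free for some $n$.
\end{prop}
\begin{proof}
We may assume $L\neq0$. Let $\mathcal T$ be the class of finitely generated $U$-modules which embed in a free module. Such a module $M$ lies in a free module $F_0$ of finite rank, and $\chi_M=\chi_{F_0}-\chi_{F_0/M}$. So the series $\chi_M$, for $M\in\mathcal T$, are rational, with poles of bounded order at $1$.

{\it Claim 1:} If $M\in\mathcal T$, then $\chi_M$ has no pole at $1$, and $\chi_M(1)=\rho(M)$.

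Write $Y\otimes M\simeq M'\oplus F$ as in Theorem \ref{thm:splitting}. Since $Y\otimes M$ embeds in the free module $Y\otimes F_0$, we have $M'\in\mathcal T$. Let $\tau$ be the degree of $t$. Then $H_Y=y(z)/(1-z^\tau)$ and $\chi_F=g(z)/(1-z^\tau)$, where $y$ and $g$ are Laurent polynomials with $y(1)=\rk(Y)>0$ and $g(1)=\rho(M)y(1)$. Therefore
\[
\chi_{M'}(z)=\frac{y(z)\chi_M(z)-g(z)}{1-z^\tau}.
\]
If $\chi_M$ has a pole at $1$, then $\chi_{M'}$ has a pole of larger order. As these orders are bounded on $\mathcal T$, no member of $\mathcal T$ gives a pole at $1$. Applying this to $M'$, we see that the numerator above vanishes at $1$. This proves Claim 1.

{\it Claim 2:} If $M\in\mathcal T$ has a finite resolution by finitely generated free modules, then $M$ is free over $U(L^{>n})$ for $n\gg0$.

We use induction on the projective dimension $d$ of $M$. The claim is clear if $M$ is free, so let $d\geq1$. Let $F_\bullet$ be the minimal resolution of $M$, with syzygies $M_0=M,M_1,\ldots,M_d$. These all lie in $\mathcal T$. Choose $Y$ as in Theorem \ref{thm:splitting} for all of them, and write $Y\otimes M\simeq M'\oplus F$. For $1\leq i\leq d$, there is an exact sequence of finitely generated $\sk[t]$-modules
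\[
0\to\Tor_i^U(Y,M)\to Y\otimes_UM_i\to Y\otimes_UF_{i-1}\to Y\otimes_UM_{i-1}\to0.
\]
By Claim 1, $\rho(M_i)+\rho(M_{i-1})$ is the rank of $F_{i-1}$. Hence, by Theorem \ref{thm:splitting}(a), $\Tor_i^U(Y,M)$ has rank zero, i.e., it is finite dimensional. Moreover, $\Tor_d^U(Y,M)$ lies in the free $\sk[t]$-module $Y\otimes_UF_d$, so it vanishes.

For $i\geq1$, we have $\Tor_i^U(\sk,M')\simeq\Tor_i^U(Y,M)$. Thus $M'\in\mathcal T$ has a resolution by finitely generated free modules of length less than $d$. By induction, $M'$, and hence $Y\otimes M$, is free over $U(L^{>n})$ for $n\gg0$. Once $L^{>n}$ annihilates $Y$, the $U(L^{>n})$-module $Y\otimes M$ is a nonempty direct sum of shifts of $M$. So $M$ is projective, and hence free, over $U(L^{>n})$. This proves Claim 2.

Finally, apply Claim 2 to the augmentation ideal $U^{>0}$. Since $U$ is free over $U(L^{>n})$, we get $\Tor_2^{U(L^{>n})}(\sk,\sk)\simeq\Tor_1^{U(L^{>n})}(\sk,U^{>0})=0$ for $n\gg0$.
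\end{proof}

The next two statements hold over any field. They use standard techniques (compare \cite{BR86,HI05,Ro05}), and we include proofs of the forms that we need.

\begin{lemma}\label{lemma:Poincare}
Let $R$ be Koszul, and $V$ a finitely presented module over $A=\Ext_R(\sk,\sk)$. Then there are an $R$-module $N$ with $\m^2N=0$, an integer $j$, and Laurent polynomials $f,g$ such that
\[
(1+z)H_V(z)=z^{j+1}\CP_N(z)+f(z)\CP_{\sk}(z)+g(z).
\]
\end{lemma}
\begin{proof}
Let $j$ bound the degrees of the generators and relations of $V$. Then $V^{\geq j}$ is generated in degree $j$. In the exact sequence
\[
\Tor_2^A(\sk,V/V^{\geq j})\to\Tor_1^A(\sk,V^{\geq j})\to\Tor_1^A(\sk,V),
\]
the outer terms vanish in degrees above $j+1$, since $A$ is Koszul. So $V^{\geq j}$ has a linear presentation. As $V/V^{\geq j}$ is finite dimensional, we may replace $V$ by $V^{\geq j}$, and shift so that $j=0$.

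Now $V$ is the cokernel of a map $\partial:A\otimes W_1\to A\otimes W_0$, where $W_i$ is a space of finite dimension $w_i$ in degree $i$. The map $W_1\to R_1^*\otimes W_0$ dualizes to $R_1\otimes W_0^*\to W_1^*$, which makes $N=W_0^*\oplus W_1^*$ an $R$-module with $\m^2N=0$. Apply $\Ext_R(-,\sk)$ to $0\to W_1^*\to N\to W_0^*\to0$. The connecting map is $\partial$ up to sign, so $\CP_N=H_V+z^{-1}H_{\ker\partial}$. Since $H_{\ker\partial}=H_V-(w_0-w_1z)\CP_{\sk}$, we obtain $(1+z)H_V=z\CP_N+(w_0-w_1z)\CP_{\sk}$.
\end{proof}

\begin{prop}\label{prop:easy}
Let $R$ be Koszul, and $A=\Ext_R(\sk,\sk)$.
\begin{enumerate}[{\rm a)}]
\item If $R$ is generalized Golod, then $A$ is coherent.
\item If $A$ is coherent, then $R$ is absolutely Koszul.
\end{enumerate}
\end{prop}
\begin{proof}
a) Let $\pi^{>n}(R)$ be free, and put $B=U(\pi(R)/\pi^{>n}(R))$, a Noetherian algebra. Let $V$ be a finitely presented $A$-module. By \ref{sub:Lie}(b), $\Tor_j^A(B,V)=0$ for $j\geq2$. For $j\leq1$, it is a subquotient of a finitely generated free $B$-module. So the spectral sequence
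\[
\Tor_i^B(\sk,\Tor_j^A(B,V))\Longrightarrow\Tor_{i+j}^A(\sk,V)
\]
shows that each $\Tor_i^A(\sk,V)$ is finite dimensional.

b) By coherence and the long exact sequence, the $R$-modules $N$ for which $\Ext_R(N,\sk)$ is finitely presented over $A$ are closed under extensions. By Koszul duality, they include every module with a linear resolution, and in particular $\sk$. By Remark \ref{rmk:known}(a), they include all $R$-modules.

Fix $N$, put $V=\Ext_R(N,\sk)$, and let $U$ and $\Lambda$ be as in \ref{sub:Koszul}(c). A resolution of $V$ by finitely generated free $A$-modules is also one by finitely generated free $U$-modules, and $U$ has finite global dimension. So $\Tor^A(\Lambda,V)\simeq\Tor^U(\sk,V)$ has finite total dimension. Since $\Lambda$ is Koszul, the spectral sequence above, with $B=\Lambda$, gives an integer $c$ such that $\Tor_j^A(\sk,V)$ vanishes in degrees above $j+c$ for all $j$. By \ref{sub:Koszul}(d), the linearity defect of $N$ is at most $c$.
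\end{proof}

\begin{thm}\label{thm:main}
Let $R$ be a Koszul algebra over a field of positive characteristic. Then the conditions below are equivalent.
\begin{enumerate}[{\rm i)}]
\item $R$ is generalized Golod.
\item $\Ext_R(\sk,\sk)$ is coherent.
\item $R$ is absolutely Koszul.
\item $R$ is good.
\item The series $\CP_N(z)$, for $R$-modules $N$ with $\m^2N=0$, are rational functions whose poles at $z=1$ have bounded order.
\end{enumerate}
\end{thm}
\begin{proof}
(i) $\Rightarrow$ (ii) $\Rightarrow$ (iii) is Proposition \ref{prop:easy}. The implication (iii) $\Rightarrow$ (iv) is Remark \ref{rmk:known}(b), and (iv) $\Rightarrow$ (v) is clear.

(v) $\Rightarrow$ (i): Put $A=\Ext_R(\sk,\sk)$, $L=\pi^{\geq2}(R)$ and $U=U(L)$. By \ref{sub:Koszul}(c), $\sk$ has a finite resolution by finitely generated free $U$-modules. Let $V$ be a finitely presented $U$-module. Then $A\otimes_UV$ is finitely presented over $A$, and since $A$ is free over $U$,
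\[
\chi_V(z)=H_{A\otimes_UV}(z)/H_A(z)=H_{A\otimes_UV}(z)H_R(-z).
\]
By Lemma \ref{lemma:Poincare} and (v), this is a rational function whose pole at $1$ has order bounded independently of $V$. Proposition \ref{prop:Lie} now gives (i).
\end{proof}

\begin{cor}
Let $R$ be a Koszul algebra over a field $\sk$ of positive characteristic. Let $\sk'$ be an extension field of $\sk$, and $T$ a complete intersection of quadrics over $\sk'$. Then $R$ is good (equivalently, absolutely Koszul) if and only if the $\sk'$-algebra $R\otimes T$ is.
\end{cor}
\begin{proof}
The algebra $R\otimes T$ is Koszul, and $\pi^{>n}(R\otimes T)\simeq\pi^{>n}(R)\otimes\sk'$ for $n\geq2$. By \ref{sub:Lie}(b), freeness is unaffected by extending the field. So Theorem \ref{thm:main} applies.
\end{proof}

\section{The Backelin--Roos Property}

In this section, $\sk$ is an arbitrary field. We show that the level in Theorem \ref{thm:main}(i) cannot be bounded. The idea is to encode a Lie element of high degree in a square matrix of linear forms, which then becomes singular in every quotient where that element vanishes.

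Fix an even integer $d\geq4$. Let $\mathfrak e$ be the graded Lie algebra generated by $\xi,\eta,\omega$ in degree one, with relations $[\xi,\omega]=[\eta,\omega]=0$. Put
\[
f=\ad(\xi^2)^{d/2-1}(\eta^2)\in\mathfrak e^d.
\]
Expand $f=\sum_wc_ww$ as a combination of words of length $d$ in $\xi$ and $\eta$. The word $\xi^{d-2}\eta^2$ has coefficient $1$, and $U(\mathfrak e)$ maps onto the free algebra $\sk\langle\xi,\eta\rangle$, so $f\neq0$. Let $\Sigma$ be the set of proper final segments, including the empty word $\emptyset$, of the words $w$ with $c_w\neq0$. Put $s=|\Sigma|$.

Let $\mathfrak g$ be obtained from $\mathfrak e$ by adding generators $v_u$ of degree one, for $u\in\Sigma$, and the $s$ relations
\begin{equation}\label{eq:relations}
[\omega,v_{\lambda u}]-[\lambda,v_u]=0\quad(\lambda u\in\Sigma),\qquad\qquad\sum_{c_{\lambda u}\neq0}c_{\lambda u}[\lambda,v_u]=0.
\end{equation}
Here $\lambda$ stands for one of the letters $\xi,\eta$. Write the $i^{th}$ relation as $\sum_u[a_{iu},v_u]=0$. Then $a=(a_{iu})$ is an $s\times s$ matrix with entries in $\mathfrak e^1$.

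For $2\leq m\leq\infty$, put $E_m=U(\mathfrak e/\mathfrak e^{>m})$ and $A_m=U(\mathfrak g/\mathfrak g^{>m})$, where $E_\infty=U(\mathfrak e)$ and $A_\infty=U(\mathfrak g)$. Sending each $v_u$ to zero retracts $\mathfrak g$ onto $\mathfrak e$. So $E_m$ is a subalgebra of $A_m$, and $A_m$ is free over it. Since $\omega^2$ is a nonzero element of $\mathfrak e^2$, it is not a zerodivisor in $A_m$. It is central in $E_m$.

\begin{lemma}\label{lemma:matrix}
Consider the map $A_m^s\to A_m^s$ given on row vectors by $c\mapsto ca$.
\begin{enumerate}[{\rm a)}]
\item If $m\geq d$, then it is injective.
\item If $m<d$, then its kernel contains a free submodule of rank one.
\end{enumerate}
\end{lemma}
\begin{proof}
By freeness, it suffices to prove the statements over $E_m$. We work over its localization $E'=E_m[\omega^{-2}]$, and denote the standard basis of $E'^s$ by $\{\epsilon_u\}_{u\in\Sigma}$.

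The first $s-1$ rows of $a$ are $\omega\epsilon_{\lambda u}-\lambda\epsilon_u$. Together with $\epsilon_\emptyset$, they form a basis of $E'^s$. Since $\omega$ anticommutes with $\xi$ and $\eta$, modulo these rows we have $\epsilon_u\equiv\pm\omega^{-\ell}u\,\epsilon_\emptyset$, where $\ell$ is the length of $u$ and the sign depends only on $\ell$. Hence the last row is congruent to $\pm\omega^{1-d}f\epsilon_\emptyset$.

If $m\geq d$, then $f$ is a nonzero even element of $\mathfrak e/\mathfrak e^{>m}$. It is thus not a zerodivisor in $E_m$ or in $E'$, and the rows of $a$ are linearly independent. If $m<d$, then $f=0$ in $E_m$, and the last row is an $E'$-linear combination of the others. Clearing denominators gives an element of the kernel whose last coordinate is a power of $\omega^2$. This element generates a free submodule.
\end{proof}

\begin{thm}\label{thm:BR}
Let $\sk$ be a field and $d\geq4$ an even integer. There is a commutative Koszul $\sk$-algebra $R$ with $\m^3=0$ which is generalized Golod of level exactly $d$. In particular, $R$ is absolutely Koszul, but does not have the Backelin--Roos property.
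\end{thm}
\begin{proof}
The algebra $A=U(\mathfrak g)$ has $s+3$ generators and $s+2$ quadratic relations. These give an exact sequence
\[
A(-2)^{s+2}\xrightarrow{\ \partial\ }A(-1)^{s+3}\longrightarrow A\longrightarrow\sk\longrightarrow0,
\qquad\text{where}\qquad
\partial=\begin{pmatrix}\omega&0&0&\xi\\0&\omega&0&\eta\\ *&*&a&*\end{pmatrix}
\]
acts on row vectors. The columns correspond to $\xi$, $\eta$, the $v_u$, and $\omega$. The rows correspond to $[\xi,\omega]$, $[\eta,\omega]$, and the relations \eqref{eq:relations}.

{\it Claim:} For $2\leq m\leq\infty$, the map $A_m\otimes_A\partial$ is injective if and only if $m\geq d$.

Let $m\geq d$, and let $(c_1,c_2,c)$ lie in the kernel. Then $ca=0$, so $c=0$ by Lemma \ref{lemma:matrix}(a). Thus $c_1\omega=c_2\omega=0$, and $c_1=c_2=0$.

Let $m<d$, and let $K\subset A_m^s$ be the free submodule given by Lemma \ref{lemma:matrix}(b). The image of $A_m^2\oplus K$ consists of vectors $(\alpha,\beta,0,\gamma)$ with $\alpha\xi+\beta\eta+\gamma\omega=0$. As $\omega$ is not a zerodivisor, such a vector is determined by $(\alpha,\beta)$. So injectivity would give an embedding of $A_m^3$ in $A_m^2$. This is impossible over the nonzero Noetherian ring $A_m$, and the claim is proved.

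The case $m=\infty$ shows that $\sk$ has a linear resolution of length two over $A$. Hence $A$ is Koszul, and so is its quadratic dual $R$, with
\[
H_R(z)=1+(s+3)z+(s+2)z^2.
\]
The relations of $A$ are sums of anticommutators, so they are symmetric tensors. Therefore $R$ is commutative. Moreover, $\Ext_R(\sk,\sk)\simeq A$, and $\pi(R)\simeq\mathfrak g$ by \ref{sub:Koszul}(b).

For finite $m\geq2$, the kernel of $A_m\otimes_A\partial$ is $\Tor_2^A(A_m,\sk)\simeq\Tor_2^{U(\mathfrak g^{>m})}(\sk,\sk)$. By the claim, $\pi^{>m}(R)$ is free if and only if $m\geq d$. Since graded subalgebras of free graded Lie algebras are free, the level of $R$ is $d$. The last assertion follows from Proposition \ref{prop:easy} and Remark \ref{rmk:known}(c).
\end{proof}

\begin{example}
For $d=4$, we have $f=\xi^2\eta^2-\eta^2\xi^2$ and $\Sigma=\{\emptyset,\eta,\eta^2,\xi\eta^2,\xi,\xi^2,\eta\xi^2\}$. Let $X,Y,W$ be dual to $\xi,\eta,\omega$, and let $T_0,\ldots,T_6$ be dual to the $v_u$, in the order listed. Then $R$ is the quotient of $\sk[X,Y,W,T_0,\ldots,T_6]$ by the ideal generated by all the products $T_iT_j$, together with
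\begin{gather*}
X^2,\ XY,\ Y^2,\ W^2,\quad WT_0,\ XT_1,\ XT_5,\ XT_6,\ YT_2,\ YT_3,\ YT_4,\\
WT_1+YT_0,\quad WT_2+YT_1,\quad WT_3+XT_2,\\
WT_4+XT_0,\quad WT_5+XT_4,\quad WT_6+YT_5,\quad XT_3+YT_6.
\end{gather*}
This algebra has Hilbert series $1+10z+9z^2$. Over any field, it is absolutely Koszul, and it receives no surjective Golod homomorphism from a complete intersection.
\end{example}

\begin{rmk}
The implications (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii) $\Rightarrow$ (iv) $\Rightarrow$ (v) of Theorem \ref{thm:main} hold over every field. The characteristic enters the remaining implication through Remark \ref{rmk:centre}, which makes $U_m$ finite over its centre and so supplies the periodic modules. This fails in general in characteristic zero, where the following question remains.
\end{rmk}

\begin{question}
Is every good Koszul algebra over a field of characteristic zero generalized Golod?
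\end{question}

\end{document}
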